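\documentclass[11pt,a4paper,fleqn]{article}
\usepackage[tbtags]{amsmath}
\usepackage{amssymb,slashed}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\uD}{\mathrm{D}}
\newcommand{\uO}{\mathrm{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\textbf{Commutator anomalies in noncommutative\\ gauge theory at finite $\theta$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the anomalous commutators of the covariant axial current in noncommutative $\mathrm{U}(N)$ gauge theory without expanding in the magnetic noncommutativity parameter $\theta$. The current--current and current--field commutators, known as a set only to $\uO(\theta)$ in four-dimensional electrodynamics, are derived in closed form from the Bjorken--Johnson--Low limit of the fermion loop. The result holds in every even dimension $2n\ge4$, for any fermion mass, and to all orders in the gauge field. From six dimensions on, the terms containing the electric field are not symmetrised traces. The commutators satisfy exact consistency conditions with the covariant anomaly. They confirm the first-order Schwinger term of the charge densities found from Seiberg--Witten maps, and correct two commutators obtained by that method.
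\begin{center}PACS: 11.10.Nx, 11.15.-q, 11.40.-q\end{center}
\end{abstract}

\section{\label{sec:intro}Introduction}

The axial anomaly \cite{ABJ} appears both in the divergence of the axial current and in its equal-time commutators. For ordinary electrodynamics the commutators were extracted from the triangle graph by Adler and Boulware and by Jackiw and Johnson \cite{AB}, using the Bjorken--Johnson--Low (BJL) limit \cite{BJL}. On noncommutative space the divergence of the star-gauge-covariant axial current is known exactly in $\theta$ \cite{NC}. Much less is known about its commutators.

Banerjee and Kumar \cite{BK} obtained a noncommutative version of the Adler--Boulware set to $\uO(\theta)$, for $\mathrm{U}(1)$ in four dimensions. They used Seiberg--Witten (SW) maps \cite{SW} and assumed that the ordinary commutators remain valid in the $\theta$-expanded theory. Ardalan, Arfaei and Sadooghi \cite{AAS} kept the full Moyal phase in the commutator of the two covariant charge densities. They found its canonical term, and computed its Schwinger term by point splitting to first order in the gauge field. Consistent Schwinger terms on noncommutative spaces were studied in Ref.~\cite{LMR}. For ordinary non-Abelian theories there are BJL and fixed-time calculations in two and four dimensions \cite{Jo}, and descent formulae for the Gauss-law Schwinger term in any even dimension \cite{AES}.

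Here we derive the whole set of Ref.~\cite{BK} directly from the fermion loop. The result, Eqs.~\eqref{main1}--\eqref{main3}, is exact in $\theta$ and in the gauge field, and holds for $\mathrm{U}(N)$ in every even dimension $2n\ge4$. As in Refs.~\cite{AB,BK}, loops containing gauge bosons are not included.

We use two known ideas. In a planar loop the Moyal phase factors out of the integral \cite{Filk}, and gauge invariance fixes the divergent parts of an anomalous graph in terms of its finite parts \cite{Ros}. The new steps are the high-frequency limit of the ordered $(n+1)$-point loop, and a proof that this limit controls all higher orders in the gauge field. The limit attaches a weight to the electric field which depends on its position inside the trace. We know of no earlier derivation of these weights for $n\ge3$, even at $\theta=0$.

Section~\ref{sec:review} fixes the notation and recalls the BJL definition. In Sec.~\ref{sec:com} we evaluate the loop integrals, take their limit and obtain the commutators. Consistency conditions are checked in Sec.~\ref{sec:cons}. Section~\ref{sec:amb} treats ambiguities and compares with the SW calculation, and Sec.~\ref{sec:concl} concludes.

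\section{\label{sec:review}A brief review of currents, anomalies and the BJL limit}

Space-time has dimension $2n$, signature $(+,-,\dots,-)$ and orientation $\ud t\,\ud x^1\cdots\ud x^{2n-1}$. The constant matrix $\theta$ has $\theta^{0i}=0$ and is otherwise arbitrary. Gauge fields and test functions are $N\times N$ matrices of Schwartz functions, multiplied according to
\begin{equation}
\ue^{\ui qx}\star\ue^{\ui q'x}=\ue^{\frac{\ui}{2}q\theta q'}\ue^{\ui(q+q')x}.
\end{equation}
All products of fields are star products and exterior products. We omit both symbols, and put no hats on noncommutative variables. The theory is
\begin{gather}
\mathcal{L}=\bar\psi(\ui\gamma^\mu\nabla_\mu-m)\psi-\tfrac14\tr F_{\mu\nu}F^{\mu\nu},\qquad \nabla=\ud+\ui A,\\
F=\ud A+\ui A^2=B+\ud t\,E,\qquad \uD f=\ud f+\ui[A,f].
\end{gather}
Here $B$ is a spatial two-form and $E=F_{0i}\,\ud x^i$. Our product is the opposite of that in Ref.~\cite{BK}, so that for $N=1$ our $F$ and $\uD$ coincide with theirs. We take $m>0$ to regulate the infrared; the commutators will not depend on $m$.

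For a one-form $g=g_0\,\ud t+\mathbf g$, the covariant currents at a fixed time are
\begin{equation}
J(g)=\int\!\ud^{2n-1}x\,\bar\psi\gamma^\mu g_\mu\psi,\qquad
J_5(g)=\int\!\ud^{2n-1}x\,\bar\psi\gamma^\mu\gamma_5\,g_\mu\psi .
\end{equation}
The densities are $\rho(f)=J(f\ud t)$ and $\rho_5(f)=J_5(f\ud t)$. For a spatial one-form $b$ we put $A(b)=\int\tr b_iA_i$ and $E(b)=\int\tr b_iF_{0i}$.

Let $\cJ(g)=\int\ud t\,\langle J_5(g)\rangle_A$ be the expectation value in an external field $A$, and let $\Pi(g,h)=\delta_h\cJ(g)$ be its variation under $\delta A=h$. Gauge covariance and the covariant anomaly \cite{NC} read
\begin{gather}
\label{vec}\Pi(g,\uD f)=\ui\cJ([f,g]),\\
\label{ax}\cJ(\uD f)=-\kappa\int\tr fF^n-\cP(f),\qquad \kappa=-\frac{2}{n!\,(2\pi)^n}.
\end{gather}
The sign of $\kappa$ is a convention for $\gamma_5$, which for $n=2$ is that of Ref.~\cite{BK}. The functional $\cP=\int\ud t\,\langle P\rangle_A$ is the pseudoscalar mass term. We may regard Eq.~\eqref{ax} as its definition, since the property of it that we need is proved below.

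Up to contact terms, $\Pi$ is $-\ui$ times the connected time-ordered product of $J_5$ and $J$. Put $\Pi_\omega(g,h)=\Pi(\ue^{\ui\omega t}g,\ue^{-\ui\omega t}h)$. The BJL prescription defines the commutator by
\begin{equation}\label{bjl}
\Pi_\omega(g,h)=\Pi_\infty(g,h)+\frac1\omega\int\!\ud t\,\big\langle[J_5(g),J(h)]\big\rangle_A+o(1/\omega),\qquad\omega\to\ui\infty,
\end{equation}
whenever this expansion exists. The limit is taken in Euclidean space, where $\ue^{\ui\omega t}$ is a plane wave. The contact term $\Pi_\infty$ is the seagull. A commutator of two bilinears is the canonical bilinear plus a functional of $A$, so its expectation value determines it.

The answer will involve two integrals over space. For $1\le j,l\le n$ and $j\ne l$, let $W_{jl}(b)$ be the product of $n$ factors with $b$ in place $l$, $E$ in place $j$, and $B$ elsewhere. For spatial one-forms $a$ and $b$ define
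\begin{gather}
\label{Bdef}\cB(f,b)=\sum_{l=1}^n\int\tr fB^{l-1}bB^{n-l},\\
\label{Edef}\cE(a,b)=\sum_{j\ne l}\sigma_{jl}\int\tr a\,W_{jl}(b),\qquad
\sigma_{jl}=\begin{cases}(j-l)/l,&j<l,\\ (j-l)/(n+1-l),&j>l,\end{cases}
\end{gather}
and combine them into
\begin{equation}\label{Cdef}
C(g,h)=\cB(g_0,\mathbf h)+\cE(\mathbf g,\mathbf h).
\end{equation}
Note that $C$ does not contain $h_0$.

We shall need the antisymmetric part of $C$. Rotating the trace turns $\int\tr bW_{jl}(a)$ into $\int\tr aW_{j'l'}(b)$, with $l'=n+1-l$ and $j'\equiv j-l \pmod{n+1}$. No sign arises, because the total form degree is odd. Equation~\eqref{Edef} gives $\sigma_{j'l'}-\sigma_{jl}=\sgn(j'-l')$, and hence
\begin{equation}\label{anti1}
\cE(a,b)-\cE(b,a)=\sum_{j\ne l}\sgn(j-l)\int\tr a\,W_{jl}(b).
\end{equation}
Inserting $F=B+\ud t\,E$ on the right below and moving $\ud t$ to the front, we obtain
\begin{equation}\label{anti2}
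\int\!\ud t\,\big[C(g,h)-C(h,g)\big]=\sum_{l=1}^n\int\tr gF^{l-1}hF^{n-l}.
\end{equation}

\section{\label{sec:com}Anomalous commutators}

We first evaluate the ordered loop integrals, which do not depend on $\theta$ or $N$. We then prove that
\begin{equation}\label{limit}
\Pi_\infty(g,h)=\kappa\int\!\ud t\,C(g,h),\qquad
\delta_{\ue^{-\ui\omega t}h}\,\cP(\ue^{\ui\omega t}f)\to0 .
\end{equation}
The commutators will follow from this and the Ward identities. The first two subsections are Euclidean. Formulae written with differential forms take the same form in both signatures.

\subsection{\label{sec:loops}Ordered loops in the ordinary theory}

The operator $\slashed\nabla$ is anti-self-adjoint, so $S=(\slashed\nabla+m)^{-1}$ has norm at most $1/m$. We use the gauge-covariant Pauli--Villars definition
\begin{equation}\label{PV}
\cJ(g)=\lim_{M\to\infty}\eta\sum_{r=0}^{2n+2}c_r\Tr\big[\gamma_5\slashed g\,S\big]_{m\to m_r},\qquad
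c_r=(-1)^r\binom{2n+2}{r},
\end{equation}
where $m_r^2=m^2+rM^2$ and the spinor trace is taken first. The constant phase $\eta$ comes from the continuation and is fixed by Eq.~\eqref{ax}. With $S_0$ the free propagator, the exact resolvent expansion is
\begin{equation}\label{dyson}
S=\sum_{s=0}^{2n}S_0(-\ui\slashed AS_0)^s+(-\ui S_0\slashed A)^{2n+1}S .
\end{equation}
All fields act by star multiplication from the left. The term of order $s$ in $\cJ(g)$ is therefore
\begin{equation}\label{planar}
\int\prod_{j=1}^s\frac{\ud^{2n}q_j}{(2\pi)^{2n}}\;\ue^{\frac\ui2\sum_{i<j}q_i\theta q_j}\,
\tr\Big[\tilde g_\mu\big({-\textstyle\sum} q_j\big)\tilde A_{\nu_1}(q_1)\cdots\tilde A_{\nu_s}(q_s)\Big]T_s^{\mu\nu_1\cdots\nu_s}.
\end{equation}
Contracted with numerical polarisations $g,a_1,\dots,a_s$, the ordered loop is
\begin{equation}\label{Ts}
T_s=\eta\sum_rc_r\int\!\frac{\ud^{2n}p_0}{(2\pi)^{2n}}
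\tr\big[\gamma_5\slashed gS_0(p_0)(-\ui\slashed a_1)S_0(p_1)\cdots(-\ui\slashed a_s)S_0(p_s)\big]_{m\to m_r},
\end{equation}
with $p_{j-1}-p_j=q_j$. From $S_0(p_{j-1})(-\ui\slashed q_j)S_0(p_j)=S_0(p_{j-1})-S_0(p_j)$ we get
\begin{equation}\label{ward}
T_s\big|_{a_j=q_j}=T_{s-1}^{\rm right}-T_{s-1}^{\rm left}.
\end{equation}
On the right, leg $j$ has been removed and its momentum added to its right or left neighbour. This is the ordered form of gauge invariance. The ordered coefficients of a gauge-invariant single-trace polynomial obey the same identity, as one sees by taking $N$ large and using matrix units to isolate an ordering.

Each $T_s$ is a pseudoscalar built from $2s+1$ vectors in $2n$ dimensions, so $T_s=0$ for $s<n$.

To compute $T_n$, introduce Feynman parameters $\alpha_0,\dots,\alpha_n$, with $\ud\mu$ the uniform probability measure on their simplex. Write $p_i=\ell+\bar p_i$ with $\sum_i\alpha_i\bar p_i=0$, and define $\phi_j=q_j\wedge a_j$ and
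\begin{gather}
\label{Delta}\Delta=m^2+\sum_{i<i'}\alpha_i\alpha_{i'}(p_i-p_{i'})^2,\\
\label{vj}v_j=\sum_{i<j}\alpha_i\bar p_i=\sum_{i<j\le i'}\alpha_i\alpha_{i'}(p_i-p_{i'}).
\end{gather}
Let $\varepsilon(\cdots)$ denote the coefficient of the volume form in an exterior product. By Wick's theorem, the trace of $\gamma_5$ with $2n+2$ gamma matrices is a signed sum over one contraction, times $\varepsilon$ of the remaining vectors, times a constant of modulus $2^n$. After symmetric integration there are three kinds of term.

\emph{(i) All polarisations inside $\varepsilon$.} These come from contractions of two momenta, from terms quadratic in $\ell$, and from the $m^2$ terms. Their sum has the form $\sum_jX_j\,\varepsilon(g\,\phi_1\cdots a_j\cdots\phi_n)$, where $a_j$ replaces $\phi_j$ and $X_j$ is a scalar.

\emph{(ii) Two polarisations contracted with each other.} Then $\varepsilon$ contains $p_0\wedge\cdots\wedge p_n=\pm\ell\wedge q_1\wedge\cdots\wedge q_n$, which integrates to zero.

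\emph{(iii) A polarisation $a_j$ contracted with $\bar p_i$}, where $a_0=g$. The Wick sign is $+$. Bringing the other vectors into the alternating order $a\,p\,a\,p\cdots$ costs $(-1)^{i-j}$ for $i\ge j$ and $(-1)^{i-j+1}$ for $i<j$. Since the $\alpha_i$ are barycentric coordinates,
\[
\bigwedge_{i'\ne i}\bar p_{i'}=(-1)^{n+i}\alpha_i\,q_1\wedge\cdots\wedge q_n .
\]
The sum over $i$ is thus
\begin{multline*}
(-1)^{n+j}\,a_j\cdot\Big(\sum_{i\ge j}\alpha_i\bar p_i-\sum_{i<j}\alpha_i\bar p_i\Big)\,
\varepsilon(a_0q_1\cdots a_{j-1}q_j\,a_{j+1}q_{j+1}\cdots a_nq_n)\\
=-2\,(a_j\cdot v_j)\,\varepsilon(g\,\phi_1\cdots q_j\cdots\phi_n)
\end{multline*}
for $j\ge1$, and zero for $j=0$. The integration gives the weight $[n!(4\pi)^n]^{-1}\ud\mu/\Delta$.

By Eq.~\eqref{ward}, $T_n$ vanishes at $a_j=q_j$. This fixes $X_j$ so that the terms (i) and (iii) combine into the interior product $\iota_{v_j}\phi_j=(v_j\cdot q_j)a_j-(v_j\cdot a_j)q_j$. The regulators now contribute $\uO(M^{-2})$, and we obtain
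\begin{equation}\label{Tn}
T_n=\ui^{n-1}\kappa\int\frac{\ud\mu}{\Delta}\sum_{j=1}^n\varepsilon\big(g\,\phi_1\cdots\iota_{v_j}\phi_j\cdots\phi_n\big).
\end{equation}
The modulus of the prefactor is $2\cdot2^n/[n!(4\pi)^n]=|\kappa|$. To fix the phase, use $\sum_jq_j\cdot v_j=\Delta-m^2$ to get
\begin{equation}\label{Pn}
T_n\big|_{g=-\ui\sum q_j}=-\kappa\int\!\ud\mu\,\Big(1-\frac{m^2}{\Delta}\Big)\,\varepsilon(\ui\phi_1\cdots\ui\phi_n),
\end{equation}
in agreement with Eq.~\eqref{ax}. For $n=2$, Eq.~\eqref{Tn} is Rosenberg's representation \cite{Ros}.

The higher loops need not be evaluated. Put $Q=1+\sum_j|q_j|$. For a family of amplitudes, $R\to0$ will mean that $|R|\le\epsilon\,Q^K$ for unit polarisations, with $K$ fixed and $\epsilon\to0$. Such limits can be taken inside Eq.~\eqref{planar}.

\medskip\noindent
\textbf{Lemma.} \emph{Let $R$ be a family of amplitudes, smooth in the $q_j$ and linear in each polarisation. Suppose that all its momentum derivatives of order $d+1$ tend to zero, and that $R|_{a_j=q_j}\to0$ for more than $d$ values of $j$. Then $R\to0$.}

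\smallskip\noindent
\emph{Proof.} By Taylor's theorem $R$ differs from a polynomial $R_0$ of degree at most $d$ by a term that tends to zero. Hence $R_0|_{a_j=q_j}\to0$ for the given $j$.

Consider any polynomial for which these contractions vanish. The part linear in $q_j$ of the $j$th contraction shows that the polynomial vanishes at $q_j=0$. Each of its monomials therefore contains more than $d$ momenta, so it is zero if its degree is at most $d$. The contractions thus define an injective linear map on a finite-dimensional space, and $R_0\to0$. $\square$

\medskip
As a first application, the limit $M\to\infty$ of $T_s$ exists for $n<s\le2n$. Take $d=2n-s$. After $d+1$ derivatives, the $r$th integrand in Eq.~\eqref{Ts} is bounded by a constant times $Q^K(p_0^2+m_r^2)^{-n-1}$. Each integral then converges separately, and the regulators contribute $\uO(M^{-2})$. Since $s>d$, the lemma and Eq.~\eqref{ward} show by induction on $s$ that the difference of $T_s$ at two large values of $M$ tends to zero.

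\subsection{\label{sec:limit}The high-frequency limit}

The response $\Pi_\omega$ is obtained by putting $h$ in one slot $l$ and summing over $l$. That leg carries momentum $k+q_l$, where $k$ points along the time axis and $|k|=|\omega|$. The $q_j$, and with them $Q$, now refer to the soft momenta. Because $\theta^{0i}=0$, the phase in Eq.~\eqref{planar} does not depend on $k$. We treat the three parts of the expansion in turn, and then the mass term.

\paragraph{Order $s=n$.}
Put $y_j=\alpha_0+\dots+\alpha_{j-1}$. Under $\ud\mu$, the $y_j$ are $n$ uniform points of $[0,1]$ arranged in increasing order. Let
\[
z=y_l(1-y_l),\qquad z_j=y_{\min(j,l)}\big(1-y_{\max(j,l)}\big)\le z .
\]
The difference $p_i-p_{i'}$ contains $k$ exactly when $i<l\le i'$. For $|k|\ge2Q$, Eqs.~\eqref{Delta} and \eqref{vj} give
\[
\Delta\ge m^2+\tfrac14zk^2,\qquad \Delta-zk^2=\uO(Q^2|k|),\qquad v_j-z_jk=\uO(Q).
\]
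In Eq.~\eqref{Tn} we replace $v_j/\Delta$ by $(z_j/z)\,k/k^2$ and $\phi_l$ by $k\wedge h$. The error is at most a constant times
\[
Q^K\int\!\ud\mu\,\frac{|k|}{m^2+zk^2}=\uO\big(Q^K|k|^{-1}\ln|k|\big).
\]
For $|k|<2Q$ the amplitude and its limit are polynomially bounded in $Q$, so the same estimate holds with a larger $K$.

Given $y_l$, the points on either side of it are uniformly distributed. Consequently
\begin{equation}\label{weights}
w_{jl}\equiv\int\!\ud\mu\,\frac{z_j}{z}=
\begin{cases}j/l,&j\le l,\\ (n+1-j)/(n+1-l),&j\ge l.\end{cases}
\end{equation}
The term $j=l$ of Eq.~\eqref{Tn} contains $\iota_k(k\wedge h)/k^2=\mathbf h$, and gives $\kappa\,gF^{l-1}\mathbf hF^{n-l}$ with $F$ linearised. A term $j\ne l$ has $w_{jl}E$ in place $j$ and $\ud t\,\mathbf h$ in place $l$, which is equivalent to $-w_{jl}\,\ud t\,E$ in place $j$ and $\mathbf h$ in place $l$.

The total weight of $\ud t\,E$ in place $j$ is therefore $1-w_{jl}$. Moving $\ud t$ to the front supplies the sign $\sgn(j-l)$, and $\sgn(j-l)(1-w_{jl})=\sigma_{jl}$. The terms containing $g_0$ have only magnetic factors and give $\cB(g_0,\mathbf h)$. Thus the limit of $T_n$ is the lowest ordered coefficient of $\kappa\int\ud t\,C(g,h)$.

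\paragraph{Orders $n<s\le2n$.}
Let $R_s$ be $T_s$ minus the corresponding ordered coefficient of $\kappa\int\ud t\,C$. That coefficient is a polynomial of degree less than $d=2n-s$. Derivatives of order $d+1$ remove it and also remove the regulators. What remains is bounded by a constant times
\begin{equation}\label{conv}
Q^K\int\!\ud^{2n}p\;(1+|p|)^{-u}(1+|p-k|)^{-u'},\qquad u+u'=2n+2,\quad u,u'\ge1 .
\end{equation}
This is a convolution of functions in the dual spaces $L^{(2n+2)/u}$ and $L^{(2n+2)/u'}$, so it tends to zero as $|k|\to\infty$.

The functional $C$ is invariant under simultaneous gauge transformations of $A$, $g$ and $h$. Hence $R_s$ obeys Eq.~\eqref{ward} on each of its $s-1$ background legs. Since $s-1\ge n>d$, the lemma gives $R_s\to0$ by induction on $s$.

\paragraph{The remainder.}
For a Schwartz function $a$ and a function $\varphi$ of the momentum operator, the Schatten norms satisfy
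\begin{equation}\label{KSS}
\|a\,\varphi(p)\|_u\le\mathrm{const}\,\|\varphi\|_{L^u},\qquad 2\le u\le\infty .
\end{equation}
For $u=2$ this follows from the momentum-space kernel, whose modulus is $(2\pi)^{-2n}|\tilde a(p-p')\varphi(p')|$. For $u=\infty$ it follows from $\|a\|\le(2\pi)^{-2n}\|\tilde a\|_{L^1}$. The other cases follow by interpolation \cite{Simon}.

Thus $aS_0$ and $aS=aS_0(1-\ui\slashed AS)$ belong to the Schatten class of index $2n+2$. The last term of Eq.~\eqref{dyson}, multiplied by $\slashed g$, is a product of $2n+2$ such operators. It is of trace class, and for the regulators its trace and its variation are $\uO(M^{-2})$.

Varying this term either replaces one $A$ by $h$, or replaces $S$ by $-\ui S\slashed hS$. Each resulting contribution to $\Pi_\omega$ has the form
\[
\Tr\big[\ue^{-\ui kx}K_1\,\ue^{\ui kx}K_2\big],
\]
where $K_1$ and $K_2$ do not depend on $k$ and lie in dual Schatten classes of finite index. Approximate both by operators of finite rank. The trace becomes a finite sum of products of matrix elements of $\ue^{\pm\ui kx}$, which tend to zero by the Riemann--Lebesgue lemma. The approximation is uniform in $k$ by H\"older's inequality, so the remainder does not contribute. This proves the first part of Eq.~\eqref{limit}.

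\paragraph{The mass term.}
The ordered coefficients of $\cP$ obey Eq.~\eqref{ward} and vanish for $s<n$. By Eq.~\eqref{Pn}, the coefficient for $s=n$ is $-\kappa m^2\int\ud\mu\,\Delta^{-1}\varepsilon(\ui\phi_1\cdots\ui\phi_n)$, which is $\uO(Q^K|k|^{-1}\ln|k|)$.

For the higher orders use $\gamma^\mu\uD_\mu f=[\slashed\nabla,f]$ to write the regulated $\cJ(\uD f)$ as
\[
2\eta\sum_rc_rm_r\Tr[\gamma_5fS]_{m\to m_r}.
\]
For $n<s\le2n$, derivatives of order $2n-s+1$ remove the polynomial coming from $\tr fF^n$. The regulators then contribute $\uO(M^{-1})$, and the physical loop obeys the bound \eqref{conv}. The lemma applies as before. The remainder is handled by the same Schatten argument, its regulators being $\uO(M^{-1})$. This completes the proof of Eq.~\eqref{limit}.

\subsection{Anomalous commutators in the noncommutative theory}

Replace $g$ by $\ue^{\ui\omega t}g$ and $f$ by $\ue^{-\ui\omega t}f$ in Eq.~\eqref{vec}. This gives
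\[
\Pi_\omega(g,\uD f)-\ui\omega\,\Pi_\omega(g,f\ud t)=\ui\cJ([f,g]),
\]
and so
\begin{equation}\label{r1}
\omega\,\Pi_\omega(g,f\ud t)\to-\cJ([f,g])-\ui\Pi_\infty(g,\uD f).
\end{equation}

Next vary Eq.~\eqref{ax} in the direction $h$, and integrate by parts using $\uD F=0$. With Eqs.~\eqref{anti2} and \eqref{limit}, the result is
\[
\Pi(\uD f,h)+\ui\cJ([h,f])=\Pi_\infty(\uD f,h)-\Pi_\infty(h,\uD f)-\delta_h\cP(f).
\]
Replace $f$ by $\ue^{\ui\omega t}f$ and $h$ by $\ue^{-\ui\omega t}h$. Since $\Pi_\infty(h,f\ud t)=0$ and the mass term tends to zero, we find
\begin{equation}\label{r2}
\omega\big[\Pi_\omega(f\ud t,h)-\Pi_\infty(f\ud t,h)\big]\to\cJ([f,h])+\ui\Pi_\infty(h,\uD f).
\end{equation}
Equations~\eqref{r1} and \eqref{r2} show that the expansion \eqref{bjl} exists whenever one of the currents is a density, and they give its coefficient. Multiplying $g$ or $h$ by an arbitrary function of $t$ removes the time integral.

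For the current--field commutators we follow Ref.~\cite{AB} and attach a Feynman-gauge propagator to the leg $h$. This step is taken at each order in the external field. (For $s>2n$ the bound \eqref{conv} applies to $T_s$ itself.) The propagator behaves as $-\ui\eta_{\mu\nu}/\omega^2$. Each gauge self-interaction on the hard line suppresses it by at least one more power of $\omega$, and so does a hard fermion line in a tree graph. The time-ordered product of $J_5(g)$ with the gauge field smeared against $h$ is therefore
\[
\ui\,\omega^{-2}\,\Pi_\infty(g,\mathbf h)+o(\omega^{-2}).
\]
The BJL expansion of a time-ordered product of $X$ and $Y$ begins with $\ui\omega^{-1}[X,Y]-\omega^{-2}[\partial_0X,Y]$. The first commutator vanishes here, so the second equals $[\partial_0Y,X]$. Moreover, once $A$ commutes with $J_5$, we may replace $\partial_0A_i$ by $F_{0i}$ in the commutator.

Collecting these results, we have for every magnetic $\theta$, every $N$ and every $n\ge2$,
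\begin{gather}
\label{main1}[\rho(f),J_5(g)]=[\rho_5(f),J(g)]=J_5([f,g])+\ui\kappa\,C(g,\uD f),\\
\label{main2}[E(b),J_5(g)]=-\ui\kappa\,C(g,b),\\
\label{main3}[A_\mu(x),J_5^\nu(y)]=[\partial_0A_0(x),J_5^\nu(y)]=0,
\end{gather}
with $C$ given by Eqs.~\eqref{Bdef}--\eqref{Cdef}. These relations cover every commutator listed in Ref.~\cite{BK}, and they do not contain the mass.

In four dimensions $\sigma_{21}=-\sigma_{12}=\frac12$. With $f,g$ functions, $a,b$ spatial one-forms, and braces denoting star anticommutators, the result reads
\begin{gather}
\label{d1}[\rho(f),\rho_5(g)]=\rho_5([f,g])-\frac{\ui}{8\pi^2}\varepsilon_{ijk}\int\!\ud^3x\,\tr g\{\uD_if,F_{jk}\},\\
\begin{split}
[\rho(f),J_5(a)]&=[\rho_5(f),J(a)]\\
&=J_5([f,a])-\frac{\ui}{8\pi^2}\varepsilon_{ijk}\int\!\ud^3x\,\tr a_i\{\uD_jf,F_{0k}\},
\end{split}\\
[E(b),\rho_5(g)]=\frac{\ui}{8\pi^2}\varepsilon_{ijk}\int\!\ud^3x\,\tr g\{b_i,F_{jk}\},\\
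\label{d4}[E(b),J_5(a)]=\frac{\ui}{8\pi^2}\varepsilon_{ijk}\int\!\ud^3x\,\tr a_i\{b_j,F_{0k}\}.
\end{gather}
For $N=1$ and $\theta=0$ these are the Adler--Boulware commutators as quoted in Ref.~\cite{BK}, including all signs (recall that $J^i=-J_i$). The weight $\frac12$ corresponds to Vainshtein's relation $w_L=2w_T$ between the longitudinal and transverse parts of the triangle \cite{Vain}.

The part of Eq.~\eqref{d1} that is linear in $A$ has the cosine phase found in Ref.~\cite{AAS}. The point-splitting coefficient given there differs from the Adler--Boulware one, and the covariant completion $\partial_if\to\uD_if$ is absent.

In six dimensions Eq.~\eqref{Edef} becomes
\begin{equation}\label{six}
\cE(a,b)=\frac12\sum_{j\ne l}\sgn(j-l)\int\tr aW_{jl}(b)-\frac16\int\tr\,(ab+ba)(EB-BE).
\end{equation}
The first term is the symmetrised trace that one would guess from the Abelian theory. The second is a product of two commutators. It is present for $N\ge2$ even at $\theta=0$, and for $N=1$ it starts at $\uO(\theta^2)$.

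\section{\label{sec:cons}Consistency conditions}

We now check the commutators against the equations of motion, again without expanding in $\theta$. Take an external field and choose test functions with $\uD_0f=\uD_0g=0$. Current conservation and Eq.~\eqref{ax} give
\begin{equation}\label{eom}
\partial_0\rho(f)=J(\uD f),\qquad \partial_0\rho_5(g)=J_5(\uD g)+\kappa\,\cB(g,E)+P(g).
\end{equation}
The argument leading to Eq.~\eqref{r1}, applied to $\cP$, shows that $[\rho(f),P(g)]=P([f,g])$ with no Schwinger term. The first consistency condition is therefore
\begin{equation}\label{c1}
\partial_0[\rho(f),\rho_5(g)]=[J(\uD f),\rho_5(g)]+[\rho(f),J_5(\uD g)]+P([f,g]).
\end{equation}
Insert Eq.~\eqref{main1}, and use Eq.~\eqref{eom} for $\rho_5([f,g])$. The terms with $J_5$ and $P$ cancel, leaving
\begin{equation}\label{c1b}
\partial_0\cB(g,\uD f)=\cE(\uD g,\uD f)-\cE(\uD f,\uD g)+\ui\,\cB([f,g],E).
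\end{equation}
The last term is the anomaly, smeared with $[f,g]$.

To prove Eq.~\eqref{c1b}, use $\uD F=0$, $\uD^2f=\ui[F,f]$ and $\sum_lF^{l-1}[F,f]F^{n-l}=[F^n,f]$. They imply, up to total spatial derivatives,
\[
\ud\sum_l\tr gF^{l-1}\uD f\,F^{n-l}=\sum_l\tr\uD g\,F^{l-1}\uD f\,F^{n-l}+\ui\tr\,[f,g]F^n .
\]
Integrating the coefficient of $\ud t$ over space and using Eq.~\eqref{anti1} gives Eq.~\eqref{c1b}.

A second condition is that the time derivative of $[A(b),\rho_5(g)]=0$ should vanish. The anomaly in Eq.~\eqref{eom} is already of one-loop order, so its commutator with $A$ is evaluated with the canonical relation $[A(a),E(b)]=\ui\int\tr a_ib_i$. Then
\begin{equation}\label{c2}
[E(b),\rho_5(g)]+\kappa\,[A(b),\cB(g,E)]=-\ui\kappa\,\cB(g,b)+\ui\kappa\,\cB(g,b)=0,
\end{equation}
as required.

Finally, the Gauss operator is $\rho(f)+E(\uD f)$, with $\uD$ the spatial covariant derivative. Equations~\eqref{main1}--\eqref{main3} give
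\begin{equation}\label{c3}
[\rho(f)+E(\uD f),J_5(g)]=J_5([f,g]).
\end{equation}
The Schwinger term cancels against the seagull, so the axial current transforms covariantly.

\section{\label{sec:amb}Ambiguities and comparison with the Seiberg--Witten calculation}

As in the ordinary theory \cite{AB} and at first order in $\theta$ \cite{BK}, the consistency conditions do not determine the commutators completely. Let $T(a,b)$ be a gauge-invariant local bilinear form in spatial one-forms. Adding
\[
\ui T(a,\uD f),\qquad \ui T(\uD f,a),\qquad -\ui T(a,b)
\]
to $[\rho(f),J_5(a)]$, $[\rho_5(f),J(a)]$ and $[E(b),J_5(a)]$ respectively leaves Eqs.~\eqref{c1}, \eqref{c2} and \eqref{c3} unchanged. If $T$ is symmetric, even the first equality in Eq.~\eqref{main1} survives. The last term of Eq.~\eqref{six} is of this symmetric type, so none of these conditions could have predicted it.

The loop calculation removes this freedom at the order considered, and does so independently of the regulator. Two Lorentz- and gauge-covariant renormalisations of the ordered loops differ by pseudoscalar polynomials of degree at most $2n-s-1$ that obey Eq.~\eqref{ward}. These vanish for $s<n$ by counting vectors. For $s\ge n$ their degree is less than $s$, so they vanish by induction, using the injectivity shown in the proof of the lemma.

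We now compare with Ref.~\cite{BK}, taking $n=2$ and $N=1$. After smearing with $f(x)g(y)$ and integrating by parts, the commutator $\widehat S_{00}$ of that paper becomes, with ordinary products,
\begin{multline*}
-\frac{\ui}{4\pi^2}\varepsilon_{ijk}\int\!\ud^3x\;g\,\Big\{F_{jk}\partial_if+\theta^{pq}\big(F_{jp}F_{qk}+\tfrac12F_{pq}F_{jk}\big)\partial_if\\
+\theta^{pq}F_{jk}\,\partial_iA_p\,\partial_qf\Big\}+\uO(\theta^2).
\end{multline*}
In three dimensions $\theta^{pq}(F_{jp}F_{qk}+\frac12F_{pq}F_{jk})=0$ and $\varepsilon_{ijk}F_{jk}F_{ip}=0$. The expression therefore reduces to
\[
-\frac{\ui}{4\pi^2}\varepsilon_{ijk}\int\!\ud^3x\;g\,F_{jk}\big(\partial_if+\theta^{pq}\partial_pA_i\,\partial_qf\big)+\uO(\theta^2),
\]
which is exactly the Schwinger term of Eq.~\eqref{d1} to first order.

There are, however, two disagreements. First, $\widehat S_{00}$ lacks the term
\[
\rho_5([f,g])=-\ui\theta^{pq}\int\!\ud^3x\,J_5^0\,\partial_pf\,\partial_qg+\uO(\theta^3),
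\]
which follows from the canonical anticommutators and also appears in Ref.~\cite{AAS}. Second, Ref.~\cite{BK} finds $[A_i(x),J^5_j(y)]=\ui\theta^{ji}J_0^5\,\delta^3(\mathbf x-\mathbf y)$. This commutator vanishes canonically, and by Eq.~\eqref{main3} it also vanishes at one loop.

Both differences arise already at tree level. The SW maps are changes of variables and cannot cause them. What fails is the assumption that the ordinary commutators receive no $\uO(\theta)$ corrections in the $\theta$-expanded theory.

\section{\label{sec:concl}Conclusions}

We have obtained the current--current and current--field commutator anomalies of noncommutative $\mathrm{U}(N)$ gauge theory at finite magnetic $\theta$, in every even dimension $2n\ge4$. All of them are expressed through one local bilinear form $C$, the high-frequency limit of the response of the axial current. Its magnetic part is the one dictated by the divergence anomaly. Its electric part carries the ordering weights $\sigma_{jl}$, which come from averages over Feynman parameters and are not fixed by the consistency conditions.

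In four dimensions the exact algebra consists of the canonical terms and the Adler--Boulware terms, written with star anticommutators and covariant derivatives of the test functions. In six and more dimensions symmetrising the Abelian answer is not enough.

The derivation covers one fermion loop, with no loops containing gauge bosons. We have not treated the commutator of two spatial currents, which is also absent from Ref.~\cite{BK}, nor the star-gauge-invariant current, whose loops are nonplanar. Whether the weights $\sigma_{jl}$ survive radiative corrections remains open.

\end{document}
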